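\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The smallest product sets of rationals of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the product of $k$ sets of fractions with numerators and denominators at most $Q$ can be, relative to the sizes of the sets. In particular, $|AB|\ge |A||B|\exp\{-(4\log 2+o(1))\log Q/\log\log Q\}$, and the constant $4\log 2$ is best possible. This is the optimal form of an inequality of Bourgain, Konyagin and Shparlinski. The main tool is a sharp weighted lower bound for sumsets in $\ZZ^d$, which we also apply to number fields and to dense sets of fractions.
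\end{abstract}

\maketitle

\section{Introduction}

In \cite{BKS}, Bourgain, Konyagin and Shparlinski proved that arbitrary subsets of
\[
\cF_Q=\{u/v:\ u,v\in\ZZ,\ 1\le u,v\le Q\}
\]
have product sets of nearly maximal size. To measure the loss, put
\[
R_k(Q)=\max\frac{|A_1|\cdots|A_k|}{|A_1\cdots A_k|},
\]
the maximum being over nonempty sets $A_1,\dots,A_k\subseteq\cF_Q$. Their estimate is\footnote{We write $\log_j$ for the $j$-th iterate of the logarithm.}
\[
\log R_2(Q)\le(9+o(1))\frac{\log Q}{\sqrt{\log_2Q}},
\]
with a bound of the same shape for each fixed $k$. For sets of integers, such an inequality follows at once from the divisor bound. For fractions it does not, since numerators may cancel against denominators. The inequality has been applied to multiplicative subgroups of residue rings, to fixed points of the discrete logarithm and to various congruences \cite{BKS,CG}.

Cilleruelo \cite{C} replaced the constant $9$ by $4\sqrt{\log2}$. Shteinikov \cite{S} (see also \cite{S2}) then found the correct order of magnitude, proving that
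\begin{equation}\label{Sht}
\log R_2(Q)\le (C+o(1))\frac{\log Q}{\log_2Q}
\end{equation}
for an absolute constant $C$. His work places the least admissible $C$ between $4\log2$ and $8\log2$. Here we show that it equals $4\log 2$. We also find the next two terms of the asymptotic expansion, and we do so for every $k$.

\begin{thm}\label{mainthm}
Fix $k\ge2$ and let
\[
C_k=\frac12\log\Big(\frac{4(k^2-1)}{\pi\log k}\Big)-1.
\]
Then, as $Q\to\infty$,
\[
\log R_k(Q)=\frac{2k(\log k)\log Q}{\log_2Q+\frac12\log_3Q+C_k+O\big((\log_2Q)^{-1/2}\big)}.
\]
The same formula holds when the maximum is restricted to $A_1=\cdots=A_k$.
\end{thm}

\begin{remark}
We have $C_2=-0.1466\ldots$. Since $\cF_Q$ is closed under inversion, the case $k=2$ also covers quotient sets $A/B$ with $A,B\subseteq\cF_Q$.
\end{remark}

\begin{remark}\label{energy}
The sharp constant cannot be deduced from a uniform upper bound for the multiplicative energy. Let $n=\lfloor\log Q\rfloor$, and let $A$ consist of the fractions $u/v$ in which $u$ and $v$ are coprime products of $m$ distinct primes from among the first $n$. We may take $3\mid m$ and $m\sim\log Q/\log_2Q$ with $A\subseteq\cF_Q$. Choose twelve disjoint sets of $m/3$ of these primes, indexed by the pairs $i\ne j$ in $\{1,2,3,4\}$. Putting the set $(i,j)$ in the numerator of $a_i$ and the denominator of $a_j$ gives a solution of $a_1a_2a_3a_4=1$. As $A=A^{-1}$ and $|A|\le n^{2m}/m!^2$, the energy of $A$ is at least
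\[
\frac{n!}{(n-4m)!\,(m/3)!^{12}}\ge |A|^2\exp\Big\{(4\log3+o(1))\frac{\log Q}{\log_2Q}\Big\}.
\]
\end{remark}

The leading constant in Theorem \ref{mainthm} comes from the following inequality, which does not depend on the dimension. For $a\in\ZZ^d$, let $\|a\|$ be the sum of the absolute values of its coordinates.

\begin{thm}\label{sumthm}
Let $\alpha_1,\dots,\alpha_k>0$. The inequality
\begin{equation}\label{sumineq}
|A_1+\cdots+A_k|\ge\prod_{i=1}^k\ \sum_{a\in A_i}\alpha_i^{\|a\|}
\end{equation}
holds for all $d$ and all finite sets $A_1,\dots,A_k\subseteq\ZZ^d$ if and only if $\alpha_1+\cdots+\alpha_k\le1$.
\end{thm}

We give two further consequences of Theorem \ref{sumthm}. The first is uniform in $k$ and holds in any number field. Bourgain, Garaev, Konyagin and Shparlinski \cite{BGKS} obtained a bound of this kind with $\sqrt{\log_2Q}$ in place of $\log_2Q$.

\begin{cor}\label{fields}
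Let $K$ be a fixed number field of degree $n$, and let $Q$ be large. Uniformly for $k\ge2$ and nonempty sets $A_1,\dots,A_k\subseteq K^*$ whose elements have absolute multiplicative Weil height at most $Q$, we have
\[
\log\frac{|A_1|\cdots|A_k|}{|A_1\cdots A_k|}\le\Big(2n+O_K\Big(\frac{\log_3Q}{\log_2Q}\Big)\Big)\frac{k(\log k)\log Q}{\log_2Q}.
\]
\end{cor}

\begin{proof}
Put $L=\log Q$ and $w=L/\log^2L$. Implied constants here depend only on $K$. If $a$ has height at most $Q$, then
\[
\sum_{\mathfrak p}|v_{\mathfrak p}(a)|\log N\mathfrak p\le2nL .
\]
Hence there are at most $O(L)^{n\pi(w)}=e^{O(w)}$ possibilities for the valuations of $a$ at the primes of norm $\le w$. By Dirichlet's unit theorem, $O(L^{n-1})$ such $a$ generate any given fractional ideal. So there are subsets $A_i'\subseteq A_i$, with $|A_i'|\ge e^{-O(w)}|A_i|$, on which the valuations at the primes of norm $\le w$ are constant and the homomorphism $\phi(a)=(v_{\mathfrak p}(a))_{N\mathfrak p>w}$ is injective. Since $\|\phi(a)\|\le2nL/\log w$, Theorem \ref{sumthm} with $\alpha_i=1/k$ gives
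\[
|A_1\cdots A_k|\ge|\phi(A_1')+\cdots+\phi(A_k')|\ge k^{-2nkL/\log w}e^{-O(kw)}|A_1|\cdots|A_k|.\qedhere
\]
\end{proof}

The second shows how the loss decreases when the sets are large.

\begin{cor}\label{dense}
Fix $k\ge2$ and $\delta_1,\dots,\delta_k\in(0,2]$. Put $\delta=\sum\delta_i$ and $H=\sum\delta_i\log(\delta/\delta_i)$. Then, as $Q\to\infty$,
\[
\max_{\substack{A_i\subseteq\cF_Q\\ |A_i|\ge Q^{2-\delta_i}}}\log\frac{|A_1|\cdots|A_k|}{|A_1\cdots A_k|}=(H+o(1))\frac{\log Q}{\log_2Q}.
\]
\end{cor}

\begin{proof}
Keep $L$, $w$ and $\phi$ from the preceding proof, with $K=\mathbb Q$, and fix $0<\eps<1$. With $z=w/2$ we have
\[
\sum_{u\le Q}z^{\|\phi(u)\|}\le Q\prod_{p\le w}\Big(1-\frac1p\Big)^{-1}\prod_{w<p\le Q}\Big(1-\frac zp\Big)^{-1}=Q^{1+o(1)}.
\]
Therefore at most $Q^{2-\delta_i-\eps+o(1)}$ elements $a\in\cF_Q$ satisfy $\|\phi(a)\|>(\delta_i+\eps)L/\log L$. Discard these from $A_i$, and argue as before with $\alpha_i=\delta_i/\delta$. This gives the upper bound.

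For the lower bound, let $n=\lfloor L\rfloor$, $m_i=\lfloor(1-\eps)\delta_iL/(2\log L)\rfloor$ and $m=\sum m_i$. Split the first $2n$ primes into two sets of size $n$. Let $B_i$ consist of the fractions whose numerator is a product of $m_i$ distinct primes from the first set, and whose denominator is such a product from the second. Let $E_i$ consist of the quotients of two distinct primes in $(L^2,Q^{1-(1-\eps/2)\delta_i/2}]$. For large $Q$, the set $A_i=B_iE_i$ lies in $\cF_Q$ and has $|B_i||E_i|\ge Q^{2-\delta_i}$ elements. Moreover,
\[
\frac{|A_1|\cdots|A_k|}{|A_1\cdots A_k|}\ge\binom{n+m-1}{m}^{-2}\prod_i\binom n{m_i}^2
=\Big(\frac{m!}{m_1!\cdots m_k!}\Big)^2e^{O(m^2/n)}.
\]
By Stirling's formula, the right side is $\exp\{((1-\eps)H+o(1))L/\log L\}$.
\end{proof}

\subsection{Notation}
The letter $p$ is reserved for primes, and $L=\log Q$. From now on $k\ge2$ is fixed, implied constants may depend on $k$, and
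\[
\kappa=(1-k^{-2})^{-1/2},\qquad Z(r)=\sum_{x\in\ZZ}r^{|x|}=\frac{1+r}{1-r}\quad(0\le r<1).
\]
The letters $f,g,h,f_1,\dots,f_k$ denote finitely supported functions from $\ZZ$ to $[0,\infty)$ that are not identically zero. The max-convolution
\[
(f\star g)(s)=\max_{x+y=s}f(x)g(y)
\]
is commutative and associative. For $0<\alpha\le1$ we put
\[
S_\alpha(f)=\sum_xf(x)\alpha^{|x|},\qquad N_\alpha(f)=\max_{a\in\ZZ}\sum_xf(x)\alpha^{|x-a|}.
\]
We call $f$ \emph{$\alpha$-centered} if $f(0)=1$ and $S_\alpha(f)=N_\alpha(f)$.

\subsection{Heuristics}
An element of $\cF_Q$ involves at most about $m=2L/\log L$ distinct primes. If no cancellation occurs, the $km$ primes in a product can be shared among the $k$ factors in at most $k^{km}$ ways. This suggests the constant $2k\log k$. Cancellation gives some products many more representations, as in Remark \ref{energy}, but these products should be atypical. Lemma \ref{signs} is the step which makes this precise.

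To see the lower order terms, replace the height restriction by the weight $(uv)^{-\sigma}$. A prime $p$ then carries the weight $\lambda=p^{-\sigma}$, which we write as $e^t/k$. Suppose that the exponent of $p$ has a two-sided geometric distribution, with ratio $\lambda\rho$ in each factor and ratio $\rho$ in the product set. The contribution of $p$ is then
\[
k\log Z(\lambda\rho)-\log Z(\rho)\approx2t\rho-\frac{2\rho^3}{3\kappa^2}.
\]
There is no term in $\rho^2$, because both signs of the exponent are used equally. The best choice is $\rho\approx\kappa\sqrt t$ when $t>0$, that is, when $p<P=k^{1/\sigma}$. A typical fraction thus uses a proportion $\asymp(\log P)^{-1/2}$ of the primes below $P$. So $P\asymp L\sqrt{\log L}$, which accounts for the term $\frac12\log_3Q$.

Two of our devices are well known. The reduction of sumset bounds to one-dimensional max-convolution inequalities is used, for instance, in \cite{BDFKK,GMRSZ,MRSZ}. Optimizing one prime at a time against a power weight goes back to Ramanujan's work on the divisor function \cite{Ram}. The new ingredients are the one-dimensional inequalities in Lemmas \ref{signs}, \ref{super} and \ref{near}.

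\section{Preliminaries}

\begin{lem}\label{center}
Let $0<\alpha<1$. Every $f$ can be made $\alpha$-centered by translating it and multiplying it by a positive constant. If $f$ is $\alpha$-centered and $f_\pm=\sum_{x\ge1}f(\pm x)\alpha^x$, then
\[
f_+\le\alpha(1+f_-),\qquad f_-\le\alpha(1+f_+),\qquad \max f\le Z(\alpha).
\]
\end{lem}

\begin{proof}
Translate so that $S_\alpha(f)=N_\alpha(f)$. Comparing $a=1$ with $a=0$ in the definition of $N_\alpha$ gives
\[
\alpha^{-1}f_++\alpha(f(0)+f_-)\le f_++f(0)+f_-,
\]
that is, $f_+\le\alpha(f(0)+f_-)$. Likewise $f_-\le\alpha(f(0)+f_+)$. Hence $f_\pm\le\alpha f(0)/(1-\alpha)$, and so $\max f\le N_\alpha(f)\le Z(\alpha)f(0)$. In particular $f(0)>0$, and we may divide by it.
\end{proof}

Given $0<\alpha,\beta<1$, write
\[
\gamma=\alpha+\beta,\qquad\theta=\alpha/\gamma,\qquad\theta'=\beta/\gamma.
\]
For $0\le\eta\le1$ and integers $x,y\ge0$, define
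\[
c_\eta(x,y)=\alpha^x\beta^y\Big(\frac\eta\theta\,\mathbf 1_{x\ge1}+\frac{1-\eta}{\theta'}\,\mathbf 1_{y\ge1}\Big).
\]
Then $c_\eta(0,0)=0$, and for $s\ge1$ we have
\[
w_s:=\sum_{x+y=s}c_\eta(x,y)=\gamma^sW_s,\qquad W_s=\sum_{j=0}^{s-1}\theta^{s-1-j}\theta'^j,
\]
whatever the value of $\eta$. Here $W_1=W_2=1$ and $W_{s+1}=W_s-\theta\theta'W_{s-1}$ for $s\ge2$. So $W_s$ is nonincreasing, and it follows that
\begin{equation}\label{rows}
w_1=\gamma,\qquad w_2=\gamma^2,\qquad w_s\le\gamma^s(1-\theta\theta')^{s-2}\quad(s\ge3).
\end{equation}

The next lemma bounds $S_\alpha(f)S_\beta(g)$ by a sum in which no pair of arguments has opposite signs.

\begin{lem}\label{signs}
Let $0<\alpha,\beta<1$, let $f$ be $\alpha$-centered and let $g$ be $\beta$-centered. Then there are $\eta_+,\eta_-\in[\theta^2,1-\theta'^2]$ such that
\begin{equation}\label{signineq}
S_\alpha(f)S_\beta(g)\le1+\sum_\pm\ \sum_{x,y\ge0}c_{\eta_\pm}(x,y)f(\pm x)g(\pm y).
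\end{equation}
\end{lem}

\begin{proof}
Let $f_\pm$ be as in Lemma \ref{center}, let $g_\pm=\sum_{y\ge1}g(\pm y)\beta^y$, and put
\[
U_\pm=\frac{f_\pm(1+g_\pm)}\theta,\qquad V_\pm=\frac{g_\pm(1+f_\pm)}{\theta'}.
\]
The right side of \eqref{signineq} equals $1+\sum_\pm(\eta_\pm U_\pm+(1-\eta_\pm)V_\pm)$. When $\eta_+=\eta_-=\theta$, this is
\begin{equation}\label{first}
1+\sum_\pm(f_\pm+g_\pm+2f_\pm g_\pm)=S_\alpha(f)S_\beta(g)+(f_+-f_-)(g_+-g_-).
\end{equation}
If the last product is nonnegative, we are done. Otherwise, after reflecting both functions if necessary, we have
\[
a:=f_+-f_->0,\qquad b:=g_--g_+>0.
\]
Now take $\eta_+=\theta+\theta\theta'=1-\theta'^2$ and $\eta_-=\theta-\theta\theta'=\theta^2$. This increases \eqref{first} by
\[
I=\theta\theta'(U_+-U_-+V_--V_+)=\theta'(a+E)+\theta(b-E),
\]
where $E=f_+g_+-f_-g_-=ag_+-bf_-$. Thus
\[
\gamma I=a\big(\beta+(\beta-\alpha)g_+\big)+b\big(\alpha+(\alpha-\beta)f_-\big).
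\]
By Lemma \ref{center}, $\alpha\ge a+(1-\alpha)f_-$ and $\beta\ge b+(1-\beta)g_+$. Therefore
\[
\gamma I\ge a\big(b+(1-\alpha)g_+\big)+b\big(a+(1-\beta)f_-\big)\ge2ab.
\]
Since $\gamma<2$ we get $I\ge ab$, which makes up for the term $-ab$ in \eqref{first}.
\end{proof}

\begin{lem}\label{super}
If $\alpha_1,\dots,\alpha_j>0$ and $\alpha_1+\cdots+\alpha_j\le1$, then
\[
N_{\alpha_1}(f_1)\cdots N_{\alpha_j}(f_j)\le N_{\alpha_1+\cdots+\alpha_j}(f_1\star\cdots\star f_j)\le S_1(f_1\star\cdots\star f_j).
\]
\end{lem}

\begin{proof}
The second inequality is clear. For the first, it suffices by induction to prove that $N_\alpha(f)N_\beta(g)\le N_\gamma(h)$, where $h=f\star g$ and $\gamma=\alpha+\beta\le1$. This inequality is unaffected by translating or rescaling $f$ and $g$, so we may assume that they are centered. Then $h(0)\ge1$, and Lemma \ref{signs} and \eqref{rows} give
\[
N_\alpha(f)N_\beta(g)\le1+\sum_{s\ge1}w_s\big(h(s)+h(-s)\big)\le S_\gamma(h)\le N_\gamma(h).\qedhere
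\]
\end{proof}

We also need a routine consequence of the prime number theorem.

\begin{lem}\label{primes}
For fixed $b>0$ and large $P$,
\begin{align*}
\sum_{p<P}\Big(\log\frac Pp\Big)^b&=\Big(\Gamma(b+1)+O_b\Big(\frac1{\log P}\Big)\Big)\frac P{\log P},\\
\sum_{p<P}\Big(\log\frac Pp\Big)^b\log p&=\Big(\Gamma(b+1)+O_b\Big(\frac1{\log P}\Big)\Big)P.
\end{align*}
\end{lem}

\begin{proof}
The first sum is $\int_0^\infty by^{b-1}\pi(Pe^{-y})\,dy$. For $y\le\frac12\log P$ we insert
\[
\pi(Pe^{-y})=\frac{Pe^{-y}}{\log P}\Big(1+O\Big(\frac{1+y}{\log P}\Big)\Big),
\]
and for larger $y$ we use $\pi(Pe^{-y})\le Pe^{-y}$. The second estimate follows from the first on writing $\log p=\log P-\log(P/p)$.
\end{proof}

\section{Local-to-global estimates}

Inequalities for functions on $\ZZ$ may be multiplied together, one for each coordinate.

\begin{lem}\label{tensor}
Let $0<\lambda_{ij}\le1$ for $1\le i\le k$ and $1\le j\le d$. Suppose that for each $j$ there is a constant $B_j$ such that
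\[
S_{\lambda_{1j}}(f_1)\cdots S_{\lambda_{kj}}(f_k)\le B_j\,S_1(f_1\star\cdots\star f_k)
\]
for all $f_1,\dots,f_k$. Then for all finite sets $A_1,\dots,A_k\subseteq\ZZ^d$,
\[
\prod_{i=1}^k\ \sum_{a\in A_i}\ \prod_{j=1}^d\lambda_{ij}^{|a_j|}\le B_1\cdots B_d\,|A_1+\cdots+A_k|.
\]
\end{lem}

\begin{proof}
We use induction on $d$. The claim is trivial if $d=0$ or if some $A_i$ is empty. For $A\subseteq\ZZ^d$ write $A(x)=\{a\in\ZZ^{d-1}:(a,x)\in A\}$. Let $E=A_1+\cdots+A_k$ and
\[
f_i(x)=\sum_{a\in A_i(x)}\ \prod_{j<d}\lambda_{ij}^{|a_j|}.
\]
If $x_1+\cdots+x_k=s$, then $A_1(x_1)+\cdots+A_k(x_k)\subseteq E(s)$. The induction hypothesis therefore gives
\[
(f_1\star\cdots\star f_k)(s)\le B_1\cdots B_{d-1}|E(s)|.
\]
Sum over $s$ and apply the hypothesis with $j=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sumthm}]
If $\sum\alpha_i\le1$, then by Lemma \ref{super} we may apply Lemma \ref{tensor} with $\lambda_{ij}=\alpha_i$ and $B_j=1$. This gives \eqref{sumineq}.

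Conversely, assume \eqref{sumineq}. Let $A_i$ be the set of nonnegative vectors with $\|a\|=m_i$, and put $m=\sum m_i$. As $d\to\infty$ we have $|A_i|\sim d^{m_i}/m_i!$ and $|A_1+\cdots+A_k|\sim d^m/m!$. Hence
\[
\frac{m!}{m_1!\cdots m_k!}\,\alpha_1^{m_1}\cdots\alpha_k^{m_k}\le1.
\]
Summing over all $(m_i)$ with sum $m$ gives $(\sum\alpha_i)^m\le(m+1)^k$ for every $m$. So $\sum\alpha_i\le1$.
\end{proof}

For $0<\lambda<1$, define the local constant
\[
\Lambda(\lambda)=\sup_{f_1,\dots,f_k}\frac{N_\lambda(f_1)\cdots N_\lambda(f_k)}{S_1(f_1\star\cdots\star f_k)}.
\]
Point masses show that $\Lambda(\lambda)\ge1$. Also $N_\lambda(f_i)\le Z(\lambda)\max f_i$, while the denominator is at least $\prod\max f_i$. Together with Lemma \ref{super}, this gives
\begin{equation}\label{crude}
\Lambda(1/k)=1,\qquad 1\le\Lambda(\lambda)\le Z(\lambda)^k.
\end{equation}

\begin{lem}\label{global}
Let $P\ge2$ and $\sigma=\log k/\log P$. Then
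\[
\log R_k(Q)\le2k\sigma L+\sum_{p<P}\log\Lambda(p^{-\sigma}).
\]
\end{lem}

\begin{proof}
Identify each fraction with its vector of exponents, and apply Lemma \ref{tensor} with the weight $\max(p^{-\sigma},1/k)$ at the prime $p$. For $p\ge P$ this weight is $1/k$, and the local constant is $1$. A reduced fraction $u/v\in\cF_Q$ has total weight at least $(uv)^{-\sigma}\ge e^{-2\sigma L}$.
\end{proof}

One value of $P$ will serve for both bounds in Theorem \ref{mainthm}. With $\sigma=\log k/\log P$, define for $p<P$
\[
t_p=\sigma\log(P/p),\qquad\rho_p=\min\big(\tfrac12,\kappa\sqrt{t_p}\big),\qquad r_p=p^{-\sigma}\rho_p.
\]
Thus $0<t_p<\log k$ and $p^{-\sigma}=e^{t_p}/k$. Put
\[
M(P)=\sum_{p<P}\frac{r_p\log p}{1-r_p^2},\qquad T(P)=\frac{4\kappa}3\sum_{p<P}t_p^{3/2}.
\]
We have $r_p/(1-r_p^2)=\kappa\sqrt{t_p}/k+O(t_p^{3/2})$. By Lemma \ref{primes},
\begin{align}
M(P)&=\frac{\kappa\sqrt{\pi\sigma}}{2k}\,P\Big(1+O\Big(\frac1{\log P}\Big)\Big),\label{M}\\
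T(P)&=\frac{\kappa\sqrt\pi\,\sigma^{3/2}P}{\log P}\Big(1+O\Big(\frac1{\log P}\Big)\Big),\label{T}\\
\sum_{p<P}t_p^2&\ll\frac P{\log^3P}.\label{t2}
\end{align}
The function $M$ is continuous on $[2,\infty)$, because $r_p\to0$ as $P$ decreases to $p$. It vanishes at $2$ and is unbounded. For large $Q$ we may therefore fix $P$ so that
\begin{equation}\label{P}
M(P)=L-L^{3/4}.
\end{equation}
By \eqref{M} and the identity $k/\kappa=\sqrt{k^2-1}$, we have $P\asymp L\sqrt{\log L}$ and
\[
\log P=\log_2Q+\tfrac12\log_3Q+C_k+1+O\Big(\frac{\log_3Q}{\log_2Q}\Big).
\]
By \eqref{M}, \eqref{T} and \eqref{P},
\begin{align*}
2k\sigma L+T(P)+O\Big(\frac P{\log^3P}\Big)&=2k\sigma L\Big(1+\frac1{\log P}+O\big((\log P)^{-3/2}\big)\Big)\\
&=\frac{2k(\log k)L}{\log P-1+O((\log P)^{-1/2})}.
\end{align*}
Theorem \ref{mainthm} is thus reduced to the estimate
\begin{equation}\label{goal}
\log R_k(Q)=2k\sigma L+T(P)+O(P/\log^3P),
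\end{equation}
provided that the lower bound is obtained with $A_1=\cdots=A_k$.

\section{Proof of Theorem \ref{mainthm}: lower bound}

Let $G$ be the multiplicative group generated by the primes $p<P$. For $a\in G$ put
\[
Y(a)=\sum_{p<P}|v_p(a)|\log(1/\rho_p).
\]
Then
\begin{equation}\label{Y}
Y(ab)\le Y(a)+Y(b),\qquad\sum_{a\in G}e^{-Y(a)}=\prod_{p<P}Z(\rho_p).
\end{equation}
Let $X_p$, for $p<P$, be independent random integers with $\mathbb P(X_p=x)=r_p^{|x|}/Z(r_p)$. The random element $\prod p^{X_p}$ of $G$ takes the value $a=u/v$, written in lowest terms, with probability
\begin{equation}\label{prob}
(uv)^{-\sigma}e^{-Y(a)}\prod_{p<P}Z(r_p)^{-1}.
\end{equation}
Since $\mathbb E\max(X_p,0)=r_p/(1-r_p^2)$, both $\log u$ and $\log v$ have mean $M(P)$. Let $Y_0$ be the mean of $Y$. As $r_p\le\rho_p\le\frac12$, we have $\mathbb EX_p^2\ll\rho_p$. The variances of $\log u$, $\log v$ and $Y$ are therefore
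\[
\ll\sum_{p<P}\rho_p\big(\log^2p+\log^2(1/\rho_p)\big)\ll P\log P=o(L^{3/2}).
\]
Let $A$ be the set of $a=u/v\in G$ for which
\[
|\log u-M(P)|\le L^{3/4},\quad|\log v-M(P)|\le L^{3/4},\quad|Y(a)-Y_0|\le L^{3/4}.
\]
By \eqref{P}, $A\subseteq\cF_Q$. By Chebyshev's inequality, $A$ has probability at least $\frac12$ when $Q$ is large. It follows from \eqref{prob} that
\[
\log|A|\ge2\sigma L+Y_0+\sum_{p<P}\log Z(r_p)-O(L^{3/4}).
\]
By \eqref{Y}, every element of the $k$-fold product set $A^{(k)}$ has $Y\le kY_0+kL^{3/4}$, and so
\[
\log|A^{(k)}|\le kY_0+\sum_{p<P}\log Z(\rho_p)+kL^{3/4}.
\]
Consequently,
\begin{equation}\label{low}
\log\frac{|A|^k}{|A^{(k)}|}\ge2k\sigma L+\sum_{p<P}\big(k\log Z(r_p)-\log Z(\rho_p)\big)-O(L^{3/4}).
\end{equation}
For $0\le r\le\frac12$ we have $\log Z(r)=2r+\frac23r^3+O(r^5)$. If $\rho_p=\kappa\sqrt{t_p}$, then the summand in \eqref{low} is
\[
2\rho_p(e^{t_p}-1)-\tfrac23\rho_p^3(1-e^{3t_p}k^{-2})+O(\rho_p^5)=\tfrac43\kappa t_p^{3/2}+O(t_p^2).
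\]
Otherwise $t_p\asymp1$ and the summand is bounded, so it is again $\frac43\kappa t_p^{3/2}+O(t_p^2)$. The lower bound in \eqref{goal} now follows from \eqref{t2}.

\section{Proof of Theorem \ref{mainthm}: upper bound}

For most primes in Lemma \ref{global}, the weight $p^{-\sigma}$ is only slightly larger than $1/k$. We show that in this range the geometric distributions of the last section are optimal, up to an acceptable error.

\begin{lem}\label{near}
There is a constant $t_0=t_0(k)\in(0,\log k)$ such that
\[
\log\Lambda(e^t/k)\le\tfrac43\kappa t^{3/2}+O(t^2)\qquad(0<t\le t_0).
\]
\end{lem}

\begin{proof}
Throughout, $t$ is sufficiently small in terms of $k$. Put $\lambda=e^t/k$, $h=f_1\star\cdots\star f_k$ and
\[
J=\frac{N_\lambda(f_1)\cdots N_\lambda(f_k)}{S_1(h)}.
\]
We must bound $\log J$, and we may assume that $J\ge1$. The plan is to show that $h$ is then close to a point mass, and to finish with a Taylor expansion.

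\medskip
\noindent\textbf{Step 1. Normalization.}
Let $f=f_1\star\cdots\star f_{k-1}$, $g=f_k$, $\alpha=(k-1)\lambda$ and $\beta=\lambda$. Then $\gamma=e^t$, $\theta'=1/k$, and $\alpha,\beta$ are bounded away from $0$ and $1$. Translating or rescaling any $f_i$ does not change $J$. So we may assume that $f$ is $\alpha$-centered and $g$ is $\beta$-centered.

Now $1=f(0)=f_1(x_1)\cdots f_{k-1}(x_{k-1})$ for some integers $x_i$ with sum $0$. Replacing $f_i(x)$ by $f_i(x+x_i)/f_i(x_i)$ for each $i<k$ leaves $f$ unchanged. Hence we may also assume that $f_i(0)=1$ for all $i$, and then
\begin{equation}\label{dom}
f,\ g,\ f_1,\ \dots,\ f_k\le h\quad\text{pointwise}.
\end{equation}
By Lemma \ref{center}, $\max h\ll1$.

\medskip
\noindent\textbf{Step 2. Concentration.}
By Lemma \ref{super} and the assumption $J\ge1$, we have $S_1(h)\le S_\alpha(f)S_\beta(g)$. Since $h(0)\ge1$, Lemma \ref{signs} implies that
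\begin{equation}\label{D}
D_++D_-\le0,\qquad D_\pm:=\sum_{s\ge1}h(\pm s)-\sum_{x,y\ge0}c_{\eta_\pm}(x,y)f(\pm x)g(\pm y).
\end{equation}
Put $\eps_\pm=h(\pm1)$ and
\[
\Delta_\pm=\sum_{\substack{x,y\ge0\\1\le x+y\le2}}\big(h(\pm(x+y))-f(\pm x)g(\pm y)\big)+\sum_{s\ge3}h(\pm s).
\]
Every term of $\Delta_\pm$ is nonnegative.

We work with the sign $+$ and drop the subscript; the other sign is treated in the same way. We have
\[
D=\sum_{s\ge1}(1-w_s)h(s)+\sum_{x,y\ge0}c_\eta(x,y)\big(h(x+y)-f(x)g(y)\big).
\]
As $\theta^2\le\eta\le1-\theta'^2$, we have $c_\eta(x,y)\gg1$ for $1\le x+y\le2$. By \eqref{rows}, $1-w_s=O(t)$ for $s\le2$. For $s\ge3$ we have $w_s\le(e^{3t}(1-\theta\theta'))^{s-2}$, and so $1-w_s\gg1$. Also,
\begin{equation}\label{h2up}
h(2)\le f(1)g(1)+\Delta\le\eps^2+\Delta.
\end{equation}
Since $\eps\ll1$ and $t$ is small, there is a constant $c=c(k)>0$ with
\begin{equation}\label{Dlow}
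D\ge c\Delta-O(t\eps).
\end{equation}

Next, $f(1),g(1)\le\eps$ and $(\eps-f(1))+(\eps-g(1))\le\Delta$. Hence
\begin{equation}\label{h2}
h(2)\ge f(1)g(1)\ge\eps^2-\eps\Delta.
\end{equation}
As $f(2)\ge h(2)-\Delta$, the number $\xi=\min(f(2),\eps^2)$ satisfies $0\le\eps^2-\xi\ll\Delta$. Therefore
\begin{equation}\label{h3}
h(3)\ge\xi g(1)=\eps^3-\eps^2(\eps-g(1))-g(1)(\eps^2-\xi)\ge\eps^3-O(\eps\Delta).
\end{equation}
Since $h(3)\le\Delta$, it follows that $\eps^3\ll\Delta$.

Using both signs, \eqref{D} and \eqref{Dlow} now give
\[
\Delta_++\Delta_-\ll t(\eps_++\eps_-)\ll t(\Delta_++\Delta_-)^{1/3}.
\]
Thus $\Delta_\pm\ll t^{3/2}$ and $\eps_\pm\ll t^{1/2}$. By \eqref{h2up}, \eqref{h2} and \eqref{h3},
\begin{equation}\label{conc}
\sum_{s\ne0}h(s)\ll t^{1/2},\qquad h(\pm2)\ge\eps_\pm^2-O(t^2),\qquad h(\pm3)\ge\eps_\pm^3-O(t^2).
\end{equation}

\medskip
\noindent\textbf{Step 3. Expansion.}
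For $x\ne0$, \eqref{dom} and \eqref{conc} give $f(x)g(-x)\le h(x)h(-x)<1$. So $h(0)=1$. For $a\ne0$ we have $\sum_xh(x)\lambda^{|x-a|}\le\lambda+O(t^{1/2})<1$, and so $N_\lambda(h)=S_\lambda(h)$. By \eqref{dom},
\[
\log J\le\Phi(h):=k\log S_\lambda(h)-\log S_1(h).
\]
Consider $\Phi$ on functions with value $1$ at the origin and total mass at most $1.1$. There its partial derivatives are bounded. For $|s|\ge2$, the derivative with respect to the value at $s$ is at most $k\lambda^2-1/1.1<0$.

Let $h_0(0)=1$, $h_0(\pm j)=\eps_\pm^j$ for $1\le j\le3$, and $h_0(s)=0$ for $|s|>3$. The functions $h$ and $h_0$ agree for $|s|\le1$, so \eqref{conc} gives
\[
\Phi(h)=\Phi(\max(h,h_0))+O(t^2)\le\Phi(h_0)+O(t^2).
\]
For $\mu\in\{\lambda,1\}$ we have
\[
S_\mu(h_0)=\frac{1-\mu^2\eps_+\eps_-}{(1-\mu\eps_+)(1-\mu\eps_-)}+O(t^2),
\]
and hence
\[
\log S_\mu(h_0)=\mu(\eps_++\eps_-)+\frac{\mu^2}2(\eps_+-\eps_-)^2+\frac{\mu^3}3(\eps_+^3+\eps_-^3)+O(t^2).
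\]
Now $k\lambda-1=t+O(t^2)$, $k\lambda^2<1$ and $1-k\lambda^3=\kappa^{-2}+O(t)$. We conclude that
\[
\log J\le\sum_\pm\Big(t\eps_\pm-\frac{\eps_\pm^3}{3\kappa^2}\Big)+O(t^2).
\]
Each of the two summands is at most $\frac23\kappa t^{3/2}$, its value at $\eps_\pm=\kappa\sqrt t$.
\end{proof}

It remains to insert this estimate into Lemma \ref{global}. Let $\nu=t_0/\log k$. A prime with $t_p>t_0$ satisfies $p<P^{1-\nu}$. Since $1-p^{-\sigma}\gg1/\log P$, \eqref{crude} shows that these primes contribute $O(P^{1-\nu}\log_2P)$ in total. For the other primes we use Lemma \ref{near} and \eqref{t2}. This gives
\[
\log R_k(Q)\le2k\sigma L+T(P)+O(P/\log^3P),
\]
which is the upper bound in \eqref{goal}. Theorem \ref{mainthm} follows.

\end{document}
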